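# The Exact Kertész Line on Fat Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coniglio–Klein clusters of the Ising model keep their percolation transition in an external field, although the thermal transition is lost. Its locus is the Kertész line. Janke, Johnston and Stathakopoulos searched for this line on planar $\Phi^4$ random graphs with Padé approximants to a high-field series, and found indirect evidence near its infinite-field end.

We prove that the line exists and determine all of it:
$$\cosh H=1+\frac{(1-\tau)^5(2+\tau+\tau^2)}{\tau(1+\tau^2)(3+\tau^2)^2},\qquad \tau=\sqrt{e^{2\beta}-3}\in(0,1).$$
We obtain the percolation probability in closed form at every temperature and non-zero field. We also prove that the droplet numbers change their decay at the line as Kertész proposed, with a power law in place of his surface tension term.

## 1 Introduction

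Ising ordering can be described geometrically by joining neighbouring like spins with probability $p=1-e^{-2\beta}$. The resulting clusters [1, 2] begin to percolate at the Curie point. In a field $H>0$ they still have a threshold, which traces out the Kertész line [3] between the Curie point and the bond percolation point. Write
$$c=e^{-2\beta},\qquad u=c^2,\qquad y=e^{-2H}.$$
Kertész argued that the density $n_s^-$ of clusters of $s$ spins opposing the field decays as $y^s\exp(-\Gamma s^{1-1/d})$ below the line, on its percolating side, and as $(\lambda y)^s$ with $\lambda<1$ above it.

This suggested that high-field series might converge beyond $y=1$ above the line. Adler and Stauffer [4] tested the idea on regular lattices. Janke, Johnston and Stathakopoulos [5] did so for the Boulatov–Kazakov model [6] on planar $\Phi^4$ graphs. There the Curie point is $u_c=1/16$, and Kazakov's percolation threshold [7] gives $u_p=1/9$. Their approximants changed behaviour at or somewhat above $u_p$, without a sharp onset.

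The line is known in mean-field theory [8], and there are rigorous bounds and monotonicity results on $\mathbb Z^d$ [9, 10]. On random planar graphs, percolation has been studied by peeling [11] and by decomposition into clusters [12]. The closest results to ours are for triangulations. Ménard [13] found the percolation probability and the exponents $1/2$ and $1/7$ for independent site percolation, and Albenque and Ménard [14] treated geometric spin clusters in zero field. The thermodynamics of the $\Phi^4$ model in field has been studied rigorously in [15, 16]. To our knowledge, no point of its Kertész line with $0<H<\infty$ was known.

We use the ensemble of [5]: connected planar 4-regular graphs with $n$ vertices, loops and multiple edges allowed, summed together with their spins. The graphs are rooted at a half-edge, and $C$ is the cluster of the root vertex. Let $s\,n_s^\pm$ be the $n\to\infty$ limit of the probability that $C$ has $s$ vertices and spin $\pm$. The percolation probability is
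$$P_\infty=1-\sum_s s\,(n_s^++n_s^-).$$

Fix $0<u<1$ and $H>0$. Let $t_c$ be the unique root in $(0,1)$ of
$$(1-t)^4\,[1-u(1+t)^4]=4(\cosh H-1)\,t(1+t^2),\tag{1}$$
and put
$$v=\frac{1+t_c^2-2t_ce^{-H}}{c(1-t_c^2)^2},\qquad a=\frac{t_ce^{-H}}{v^2},\qquad b=t_ce^Hv^2,$$
$$D=3a+3b+4ab,\qquad \Delta=b-1-v(1-a).$$
Throughout, $K$ denotes positive constants that may depend on $u,H$ and change from line to line.

**Theorem.** *The limits $n_s^\pm$ exist, and the following hold.*

*(i) $P_\infty>0$ if and only if $\Delta>0$. This holds for every $H>0$ if $u\le1/16$, and for none if $u\ge1/9$. For $1/16<u<1/9$ it holds exactly when $H>H_K(u)$, where*
$$\cosh H_K=1+\frac{(1-\tau)^5(2+\tau+\tau^2)}{\tau(1+\tau^2)(3+\tau^2)^2},\qquad \tau^2=u^{-1/2}-3.\tag{2}$$

*(ii) For $\Delta\ge0$,*
$$P_\infty=\frac{2(1+c^{-1})v-b\,\xi^2}{D}\sqrt{\frac{\xi\Delta}{b}},\qquad \xi^3=\frac{v(3+a)+3+b}{b}.\tag{3}$$

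*(iii) $n_s^-=y^sn_s^+$, and as $s\to\infty$,*
$$\begin{aligned}
n_s^-&\sim K\,y^ss^{-5/2}&&\text{below the line }(\Delta>0),\\
\textstyle\sum_{j>s}j\,n_j^+&\sim K\,s^{-1/7}&&\text{on the line }(\Delta=0),\\
n_s^-&\le K(\lambda y)^s\ \text{ for some }\lambda<1&&\text{above the line }(\Delta<0).
\end{aligned}$$

*(iv) The probability that two independent uniformly chosen vertices lie in the same cluster tends to $P_\infty^2$.*

Sections 2 and 3 collect what we need about the spin model, and Section 4 counts clusters. Parts (i) and (ii) are proved in Section 5, and parts (iii) and (iv) in Section 6.

## 2 Boulatov–Kazakov Reprise

Give a vertex of spin $\pm$ the weight $g_\pm=ge^{\pm H}$. Give an edge weight $1$ if its spins agree and $c$ otherwise. Let $W_k^\pm(g)$ count planar graphs whose root vertex has degree $k$, spin $\pm$ and weight $1$, all other vertices being 4-valent. Put $W_0^\pm=1$ and $W^\pm(x)=\sum_kW_k^\pm x^{-k-1}$. The partition function is
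$$Z_n=[g^n]\,(g_+W_4^++g_-W_4^-).$$

We import the disc amplitude of the two-matrix model. It is Theorem 8.3.1 of [17], stated there for the dual graphs, and it has a bijective proof in [18]. There are Laurent polynomials $x_+=\gamma w+\dots$ and $x_-=\gamma w^{-1}+\dots$, ending at $w^{-3}$ and $w^3$ respectively, such that
$$W^\pm(x_\pm)=\frac{x_\pm-c\,x_\mp}{1-u}-g_\pm x_\pm^3.\tag{4}$$
The upper identity is expanded at $w=\infty$ and the lower one at $w=0$. The coefficients are the formal series in $g$ fixed by $W^\pm(x)=1/x+\dots$ and $\gamma^2=c+O(g)$.

Set $t=3(1-u)g\gamma^2/c$ and $t_\pm=te^{\pm H}$. Matching powers of $w$ gives
$$x_+=\gamma\Big(w+\frac{\alpha_+}{w}-\frac{t_-}{3w^3}\Big),\qquad x_-=\gamma\Big(\frac1w+\alpha_-w-\frac{t_+w^3}{3}\Big).$$
Here $\alpha_\pm+t_\mp\alpha_\mp=1/c$, so $\alpha_\pm=(1-t_\mp)/[c(1-t^2)]$, and
$$3(1-u)^2g=G(t):=ut\big(\alpha_+\alpha_--1+\tfrac13t^2\big).\tag{5}$$
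Up to normalisation, this is the Boulatov–Kazakov equation used in [5], whose variable is $-t/3$.

We also need the known formula for graphs with a marked face [18], which follows quickly from (4). The identities (4) are preserved at fixed $g_\pm$ by the scaling
$$W_k^\pm(g)\to T^{1+k/2}W_k^\pm(Tg),\qquad x_\pm(w;g)\to T^{1/2}x_\pm(w;Tg).$$
Let a dot denote $\partial_T$ at $T=1$, and a prime $\partial_w$. Differentiating (4) in both variables gives
$$\dot W^+(x_+)\,x_+'=\frac{c}{1-u}\,(\dot x_+x_-'-\dot x_-x_+')=-\dot W^-(x_-)\,x_-'=\frac1w.\tag{6}$$
The last equality holds because the second expression is a Laurent polynomial, equal to $1/w+O(w^{-2})$ at infinity and to $1/w+O(1)$ at zero. Taking residues,
$$(1+k/2+g\partial_g)\,W_k^\pm=[w^0]\,x_\pm^k.\tag{7}$$

## 3 Large Fat Graphs

Denote the two sides of (1) by $R_1(t)$ and $R_2(t)$. Then
$$(1-t^2)^3G'(t)=R_1-R_2=(1+t^2-2t_+)(1+t^2-2t_-)-u(1-t^2)^4.\tag{8}$$
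On the part of $(0,1)$ where it is positive, $R_1$ decreases strictly to zero, while $R_2$ increases from zero. So $t_c$ is unique and simple, and $dt_c/dH<0$. Moreover,
$$\frac1{G'(t)}=\frac{(1+t)^3}{(1-t)[1-u(1+t)^4]}\sum_{j\ge0}\Big(\frac{R_2}{R_1}\Big)^j$$
has positive Taylor coefficients and converges for $|t|<t_c$.

Since $dt/dg=3(1-u)^2/G'(t)$, the series $t(g)$ has positive coefficients too, as is also known combinatorially (see [16]). By Pringsheim's theorem its radius of convergence is $g_c=G(t_c)/[3(1-u)^2]$, where it has a square-root singularity. Elsewhere on $|g|=g_c$ we have $|t(g)|<t_c$, so $G'\neq0$ and $t$ is analytic. Singularity analysis [19, Ch. VI] gives
$$\epsilon_n:=\frac{[g^n]\,t(g)}{n\,t_c}\sim Kn^{-5/2}g_c^{-n}.$$

Now put $t=t_c$. By (8), $1/v$ is given by the formula for $v$ with $H$ reversed. It follows that $v>1$, $a<b$, $ab=t_c^2$, $a<1$, and
$$v(1+ab+2a)=\frac{1+ab+2b}{v}=\frac1c.\tag{9}$$
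The linear equations for $\alpha_\pm$ then give $\alpha_+=v(1+a)$ and $\alpha_-=(1+b)/v$.

Set $\eta=w/\sqrt v$ and $\kappa=\gamma\sqrt v$. With primes now denoting $\partial_\eta$,
$$\begin{aligned}
x_+&=\kappa\Big(\eta+\frac{1+a}{\eta}-\frac a{3\eta^3}\Big),&x_+'&=\kappa(1-\eta^{-2})(1-a\eta^{-2}),\\
x_-&=\frac\kappa v\Big(\frac1\eta+(1+b)\eta-\frac{b\eta^3}3\Big),&x_-'&=\frac\kappa v(1-\eta^{-2})(1-b\eta^2).
\end{aligned}\tag{10}$$
Also $G(t_c)=ut_cD/3$, so at $g_c$ we have $g_+\kappa^4=b/D$ and $g_-(\kappa/v)^4=a/D$.

Regard $x_\pm$ as functions of $t$ through (5). Multiplying (6) by $G'(t)$ and setting $t=t_c$ shows that $\partial_tx_\pm=Vx_\pm'$ with a single odd rational function $V$. Its finite poles are at most simple and lie at $\pm1$, because $a<1$ and $ab<1$. The leading terms of $x_\pm$ give $V\sim\pm\eta\,\partial_t\log\gamma$ at infinity and zero respectively. Since $\partial_t\log\gamma=1/(2t_c)$,
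$$V=\frac{\eta}{2t_c}+\frac{\eta}{t_c(\eta^2-1)}.\tag{11}$$

Let $\oint$ include the factor $1/2\pi i$, and define on a large circle
$$L(f)=\oint\frac{f'(\eta)\,d\eta}{\eta^2-1}.$$
If $f$ is an even polynomial in $x_\pm$, then (11) gives $\partial_t[w^0]f=L(f)/t_c$. The function $[w^0]f$ is polynomial in $t$, $t/g$ and $1/(1-t^2)$, so
$$[g^n][w^0]f=(L(f)+o(1))\,n\epsilon_n.\tag{12}$$

From (10), $g_+L(x_+^4)=4b(3+2a)/D$ and $g_-L(x_-^4)=4a(3+2b)/D$. These add up to $4$. By (7) and (12), $Z_n\sim4\epsilon_n$, and the limiting probabilities of the root spin and the magnetisation are
$$P_\pm=\tfrac14\,g_\pm L(x_\pm^4),\qquad M=\frac{3(b-a)}{D}.\tag{13}$$

We shall use one standard *product rule*. Suppose that $[g^n]U_i=(\tilde U_i+o(1))\epsilon_n$ for $i=1,2$. Splitting the convolution at $n/2$ gives
$$[g^n]U_1U_2=\big(\tilde U_1U_2(g_c)+U_1(g_c)\tilde U_2+o(1)\big)\epsilon_n.$$
The same holds with $n\epsilon_n$ in place of $\epsilon_n$.

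## 4 Clusters on Fat Graphs

An edge between like spins is now open with weight $p=1-c$ or closed with weight $c$. An edge between unlike spins is closed, with weight $c$.

Let $\mathcal W_{k,m}$ count graphs with a $+$ root of degree $k+m$ whose last $m$ half-edges belong to closed edges. Attach an extra factor $z$ to each non-root vertex in the root cluster, and put $h=pzg_+$. The series $A_m(g)=\mathcal W_{0,m}$ do not depend on $z$. We have $A_0=1$ and $A_m=0$ for odd $m$.

Examine the $k$-th half-edge, as in a peeling exploration [11]. There are three possibilities. It may be closed. It may be open and lead to another $+$ vertex, which we contract into the root. Or it may belong to an open loop, which splits the graph in two. Hence, for $k\ge1$,
$$\mathcal W_{k,m}=\mathcal W_{k-1,m+1}+h\,\mathcal W_{k+2,m}+p\sum_{j=0}^{k-2}\mathcal W_{j,0}\,\mathcal W_{k-2-j,m}.\tag{14}$$
This determines $\mathcal W_{k,m}$ as a series in $h$ with coefficients polynomial in $A_2,A_4,\dots$. For the moment we treat these as indeterminates.

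Put
$$\mathcal W^{(m)}(x)=\sum_k\mathcal W_{k,m}x^{-k-1},\qquad X(x)=x-hx^3-p\,\mathcal W^{(0)}(x).$$
Equation (14) says that $\mathcal W^{(m+1)}=[X\mathcal W^{(m)}]_{<0}$, where the subscript selects powers of $x$. Also $-p\mathcal W^{(0)}=[X]_{<0}$. Thus $-pA_m$ is the part of $[x^{-1}]X^{m+1}$ in which all partial sums of the $m+1$ exponents are negative.

By Raney's cycle lemma [20], exactly one cyclic shift of an integer sequence with sum $-1$ has this property. Therefore
$$A_m=-\frac{[x^{-1}]\,X(x)^{m+1}}{p(m+1)}.\tag{15}$$

We invert (15) using a cubic, in the spirit of the solution of matrix models in an external field [21]. Consider series $f(\zeta)$ in $h$ with coefficients polynomial in $\zeta$. The map $f\mapsto[f(X(x))]_{\ge0}$ is unitriangular modulo $h$, so it is bijective. There is consequently a unique odd series $\omega(\zeta)$ such that
$$\omega(X(x))=x-\frac rx+O(x^{-3}),$$
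and this also defines $r$.

For $Q(\omega)=(1-3hr)\omega-h\omega^3$ we find $[Q(\omega(X))]_{\ge0}=x-hx^3=[X]_{\ge0}$. Injectivity gives $Q(\omega(\zeta))=\zeta$. Lagrange inversion and (15), applied to $r=-[x^{-1}]\omega(X)$, yield a closed equation:
$$r=\Psi(r,h):=p\sum_{j\ge0}\binom{3j}{j}\frac{A_{2j}\,h^j}{(1-3hr)^{3j+1}}.\tag{16}$$

Next put $F(\omega)=\omega^4+4r\omega^2$ and $F(\omega(\zeta))=\sum_mf_m\zeta^m$, so that
$$F(\omega(X))=x^4+\text{const}+O(x^{-2}).$$
Varying (15) at fixed $h$ gives $\delta A_m=[x^{-1}]X^m\,\delta\mathcal W^{(0)}$. Multiply by $f_m$ and sum, using $\delta\mathcal W_{0,0}=0$. The result is
$$\frac{\partial\mathcal W_{4,0}}{\partial A_m}=f_m\qquad(m=2,4,\dots).\tag{17}$$

We now restore the actual series $A_m(g)$. At $z=1$ we have $\mathcal W^{(0)}=W^+$, and (4) becomes
$$X=\frac{c}{1+c}\,(x_++x_-).\tag{18}$$
From here on, $X$ means this Laurent polynomial unless it is written $X(x)$. Applying the scaling of Section 2 to (15) and using (6) gives
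$$(1+m/2+g\partial_g)A_m=[w^0]X^m.\tag{19}$$
By (12), $[g^n]A_m=(\tilde A_m+o(1))\epsilon_n$, where $\tilde A_m=L(X^m)\ge0$.

The weight of $+$ root clusters with $s$ vertices is $g_+(pg_+)^{s-1}[h^{s-1}]\mathcal W_{4,0}$, which is a polynomial in $g$ and the $A_m$. The product rule and (17) therefore prove that $n_s^+$ exists, and that
$$\sum_{s\ge1}s\,n_s^+z^{s-1}=\frac{g_+}4\,\Phi(r(h),h),\qquad \Phi(r,h)=\sum_{m\ge2}f_m\tilde A_m.\tag{20}$$
Here $g=g_c$, $h=zh_c$ with $h_c=pg_ce^H$, and $r(h)$ is the series solving (16). Both $\Psi$ and $\Phi$ have non-negative coefficients in $r$ and $h$.

Flipping a $+$ cluster of size $s$ multiplies its weight by $y^s$. This holds at finite $n$, so $n_s^-=y^sn_s^+$ and $\sum_s s\,n_s^-=P_-$. Hence
$$P_\infty=\frac{g_+}{4}\Big(L(x_+^4)-\Phi(r(h_c),h_c)\Big).\tag{21}$$

## 5 The Kertész Line on $\Phi^4$ Graphs

We evaluate (21) by contour integration, choosing the contour first. At $g_c$ we have $h_c\kappa^2=cb/[3(1+c)v]$, and (10) and (18) give
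$$X'=\frac{3h_c\kappa^3}{b}\,(1-\eta^{-2})\,N(\eta),\qquad N(\eta)=v(1-a\eta^{-2})+1-b\eta^2.\tag{22}$$

Since $N(\sqrt a)=1-ab>0$, the function $N$ has two simple positive roots, one on each side of $\sqrt a$. Call the larger one $\eta_*$. As $N(1)=-\Delta$, we have $\eta_*<1$ exactly when $\Delta>0$, and $\eta_*=1$ exactly when $\Delta=0$. Put
$$\eta_1=\min(1,\eta_*),\qquad\eta_2=\max(1,\eta_*),\qquad X_i=X(\eta_i).$$
The function $X$ increases on $(\eta_1,\eta_2)$ and then decreases to $-\infty$. When $\Delta=0$, the two points merge and $X'''(1)<0$.

Let $\mathcal S$ be the circle $|\eta|=\eta_1$. On it write $X=\sum_{k=\pm1,\pm3}\mu_ke^{ik\vartheta}$, where $\mu_{\pm3}<0$. Set $d_\pm=-(\mu_3\pm\mu_{-3})$, so that $|d_-|<d_+$. The conditions $X'(\eta_1)=0$ and $X''(\eta_1)\ge0$ read
$$\mu_1-\mu_{-1}=3d_-,\qquad d_0:=\mu_1+\mu_{-1}-9d_+\ge0.$$
Thus $X=d_0\cos\vartheta+4d_+(2+\sin^2\vartheta)\cos\vartheta+4id_-\sin^3\vartheta$, and
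$$|X|\le d_0+4d_+\sqrt{4-3\sin^4\vartheta}\le X_1\quad\text{on }\mathcal S.\tag{23}$$
Equality with $X_1$ occurs only at $\pm\eta_1$.

For real $r<1/(3h)$, put $\omega_0^2=1/(3h)-r$ and $\zeta_0=2h\omega_0^3$. Then
$$\omega(\zeta)=2\omega_0\sin\big(\tfrac13\arcsin(\zeta/\zeta_0)\big),$$
whose Taylor series converges absolutely for $|\zeta|\le\zeta_0$. Our candidate for $r(h_c)$ is the value $r_*$ for which $\zeta_0=X_2$:
$$\omega_*^3=\frac{X_2}{2h_c},\qquad r_*=\frac1{3h_c}-\omega_*^2.\tag{24}$$
With this choice, $\Omega=\omega(X)$ is defined on $\mathcal S$. We claim that it continues to an odd holomorphic function on the exterior $E$ of $\mathcal S$.

A root of $Q(\Omega)=X$ can branch only where $X=\pm X_2$. Take $\zeta$ slightly larger than $X_2$. By (23), the argument principle and the triple pole at infinity, $X=\zeta$ has exactly three solutions in $E$. One lies on the negative axis. The other two form a conjugate pair tending to $\eta_2$ as $\zeta\downarrow X_2$; for $\Delta=0$ they arrive along $\arg(\eta-1)=\pm\pi/3$. By Hurwitz's theorem and oddness, $X\ne\pm X_2$ at non-real points of $E$. So $\Omega$ continues to the simply connected upper half of $E$.

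Now follow its boundary values along the positive axis. If $\Delta\neq0$, it is the root in $(0,\omega_*)$ until $\eta_2$. There it passes analytically through $\omega_*$, with
$$\Omega'(\eta_2)=\sqrt{-X''(\eta_2)/(6h_c\omega_*)}>0.\tag{25}$$
If $\Delta=0$, then $\Omega-\omega_*\sim-K\sqrt{X_2-X}$ on the upper arc near $1$. Rotating $\arg(\eta-1)$ from $\pi/2$ to $0$ gives $\Omega-\omega_*\sim K(\eta-1)^{3/2}$.

In either case, beyond $\eta_2$ the function $\Omega$ is the root greater than $\omega_*$, which is real and simple. The negative axis follows from $\Omega(-\bar\eta)=-\overline{\Omega(\eta)}$, and Schwarz reflection proves the claim. We also see that $\Omega=\pm\omega_*$ only at $\pm\eta_2$. Finally, comparing $Q(\Omega)$ with $X=x_+-h_cx_+^3+O(1/x_+)$ gives
$$\Omega=x_+-\frac{r_*}{x_+}+O(\eta^{-3}).\tag{26}$$

For $h=h_c$ and $r<r_*$, the bound (23) allows us to sum (15) and $\tilde A_m=L(X^m)$ under the integral sign. With $\omega=\omega(X)$, this gives
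$$\Psi=-\oint_{\mathcal S}\omega\,dx_+,\qquad
\partial_r\Psi=\oint_{\mathcal S}\frac{\omega\,dx_+}{\omega^2-\omega_0^2},\qquad
\Phi=\oint_{\mathcal S}\frac{F'(\omega)}{Q'(\omega)}\,\frac{X'\,d\eta}{\eta^2-1}.$$

These formulae persist as $r\uparrow r_*$. The series converge monotonically, and the integrals need attention only when $\Delta=0$. In that case the identity
$$\zeta_0^2-\zeta^2=h^2(\omega_0^2-\omega^2)^2(4\omega_0^2-\omega^2)$$
bounds $1/|\omega_0^2-\omega^2|$ on $\mathcal S$ by $K|\eta^2-1|^{-3/2}$, uniformly in $r$ near $r_*$. Both $x_+'$ and $X'/(\eta^2-1)$ vanish at $\pm1$. The integrands are therefore dominated by $K|\eta^2-1|^{-1/2}$.

Push the contours to infinity and use (26). For $\Delta\ne0$, the second integral crosses poles at $\pm\eta_2$. For $\Delta>0$, the third crosses poles at $\pm1$. Since $x_+'(1)=0$, we obtain $\Psi(r_*,h_c)=r_*$ and
$$\partial_r\Psi(r_*,h_c)=\begin{cases}1-x_+'(\eta_2)/\Omega'(\eta_2)<1,&\Delta<0,\\1,&\Delta\ge0,\end{cases}\tag{27}$$
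$$\Phi(r_*,h_c)=\begin{cases}L(x_+^4),&\Delta\le0,\\L(x_+^4)-F'(\omega_*)\,\Omega'(1),&\Delta>0.\end{cases}\tag{28}$$

The function $\Psi$ is positive and strictly convex in $r$. By (27), $r_*$ is its least non-negative fixed point. Iterating (16) from zero identifies this fixed point with $r(h_c)$. Equations (21) and (28) now give $P_\infty=0$ for $\Delta\le0$, and
$$P_\infty=\tfrac14\,g_+F'(\omega_*)\,\Omega'(1)>0\qquad(\Delta>0).\tag{29}$$

For $\Delta>0$, equations (10), (22), (24) and (25) give
$$\omega_*=\kappa\xi,\qquad r_*=\kappa^2\Big(\frac{(1+c)v}{cb}-\xi^2\Big),\qquad\Omega'(1)=\kappa\sqrt{\frac{\Delta}{b\xi}}.$$
Substituting these and $g_+\kappa^4=b/D$ into (29) proves (3).

It remains to locate $\Delta=0$. By (9),
$$\begin{aligned}
(1+ab+2a)\,[b-1+v(1-a)]\,\Delta&=(b-a)\,[(1+ab)(a+b)-4]\\
&=\tfrac12(b-a)\,\big[u^{-1}-(3+t_c^2)^2\big].
\end{aligned}\tag{30}$$
Here $b-1+v(1-a)>b-a>0$. So percolation occurs exactly when
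$$t_c^2<e^{2\beta}-3.$$
As $H$ increases from $0$ to $\infty$, $t_c$ decreases from $\min(1,u^{-1/4}-1)$ to $0$. This gives the three temperature ranges in (i). Setting $t_c=\tau$ and $u=(3+\tau^2)^{-2}$ in (1) gives (2), which completes (i) and (ii).

In the $M,u$ plane used in [5], equations (13) and (30) put the line at
$$M_K=\frac{3\sqrt{(4-\nu)(\nu^2-3\nu+4)}}{2(\nu^2-5\nu+9)},\qquad \nu=u^{-1/2}\in(3,4).$$
By (30), $\Delta$ vanishes linearly at the line, so $P_\infty\sim K(H-H_K)^{1/2}$ at fixed $u$. Near the Curie point, (2) gives
$$H_K\sim\tfrac12(16u-1)^{5/2}.$$
The exponent is the product of the magnetic exponents $1/2$ and $5$ of [6].

Two limits provide checks. For $u<1/16$ and $H\downarrow0$, we have $ab\to1$, $b\to v^2$ and $\xi\to1+1/v$. Then (3) tends to $3\sqrt{1-16u}/(3-8u)$, the known spontaneous magnetisation [16], as the Fortuin–Kasteleyn representation leads one to expect. For $H\to\infty$ and $p\ge2/3$,
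$$P_\infty\to\frac13\Big(\frac4p-\xi^2\Big)\sqrt{\frac{\xi(3p-2)}p},\qquad \xi^3=\frac{6-5p}{p},$$
which vanishes at Kazakov's threshold $p=2/3$.

## 6 Droplet Numbers for $\Phi^4$ Graphs

By (23), $A_m$ and $\tilde A_m$ are $O(mX_1^m)$. When $\Delta\ne0$ we have $X_1<X_2$, so $\Psi$ and $\Phi$ converge in a neighbourhood of $(r_*,h_c)$.

**Above the line.** Here $\partial_r\Psi<1$, so $r(h)$ is analytic at $h_c$. By Pringsheim's theorem, (20) has radius of convergence greater than one. Hence $n_s^+\le K\lambda^s$ for some $\lambda<1$.

**Below the line.** Here $\partial_r\Psi=1$, while $\partial_r^2\Psi$ and $\partial_h\Psi$ are positive. So $r(h)$ has a square-root singularity at $h_c$. Its coefficients are positive, which forces $|\partial_r\Psi|<1$ at the other points of $|h|=h_c$. Those points are therefore regular. Since $\partial_r\Phi>0$, singularity analysis of (20) gives $s\,n_s^+\sim Ks^{-3/2}$.

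**On the line.** Near $\eta=1$, write $X=X_1e^{-\chi^3}$ with $\chi\sim K(\eta-1)$. By (23), the two arcs of $\mathcal S$ lie in the valleys containing $\arg\chi=\pm2\pi/3$, and can be moved locally onto these rays. In
$$A_m=-\frac{1}{p(m+1)}\oint X^{m+1}dx_+,\qquad \tilde A_m=m\oint X^{m-1}\frac{X'\,d\eta}{\eta^2-1},$$
the factors $x_+'$ and $X'/(\eta^2-1)$ have simple zeros at $1$, with positive and negative slope respectively. Along the rays,
$$\frac1{2\pi i}\int\chi e^{-m\chi^3}d\chi=-\frac{\Gamma(2/3)}{2\sqrt3\,\pi}\,m^{-2/3}.$$
The point $-1$ contributes equally for even $m$, so
$$A_m\sim Km^{-5/3}X_1^m,\qquad\tilde A_m\sim Km^{1/3}X_1^m.$$

Put $q=X_1^2/\zeta_0^2=27hX_1^2/[4(1-3hr)^3]$. Then $(1-3hr)\Psi$ is a series in $q$ with coefficients asymptotic to $Kj^{-13/6}$. As $h\uparrow h_c$, the quantity $1-q$ is comparable to $(r_*-r)+(h_c-h)$, and
$$\Psi=r_*-(r_*-r)\,\partial_r\Psi-(h_c-h)\,\partial_h\Psi+(K+o(1))(1-q)^{7/6},$$
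with derivatives taken at $(r_*,h_c)$. Since $\Psi=r$ and $\partial_r\Psi=1$, we get $1-q\sim K(1-z)^{6/7}$.

The even coefficients of $\omega^2$ and $\omega^4$ behave as $m^{-3/2}\zeta_0^{-m}$. Thus $\Phi$ is a sum of two series in $q$ with smooth positive prefactors and coefficients asymptotic to $Kj^{-7/6}$. It follows that
$$\Phi(r_*,h_c)-\Phi(r(h),h)\sim K(1-q)^{1/6}\sim K(1-z)^{1/7}.$$
The Tauberian theorem for monotone coefficients [22, XIII.5] gives $\sum_{j>s}j\,n_j^+\sim Ks^{-1/7}$. This completes (iii).

**The giant cluster.** The probability in (iv) is $\langle|C|\rangle/n$. It tends to zero if $P_\infty=0$, so assume $\Delta>0$. Down clusters contribute $O(1)$ to $\langle|C|\rangle$. We therefore need $[g^n]\,g_+h\,\partial_h\mathcal W_{4,0}$ at $z=1$.

Differentiate (15) in $h$ at fixed $A_m$ and sum against $f_m$. This gives
$$\partial_h\mathcal W_{4,0}=-\frac1p\,[x^{-4}]F(\omega(X(x))).\tag{31}$$
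Solving $Q(\omega)=X(x)$ at large $x$ expresses (31) as a polynomial in $r$, $h^{\pm1}$ and finitely many $W_k^+$. Hold the last two fixed. Since
$$\frac{dF}{dr}=\frac{4\omega^2(\omega_0^2+2r)}{\omega_0^2-\omega^2},$$
the derivative of this polynomial in $r$ is
$$\frac4p\,\omega_0^2(\omega_0^2+2r)^2=\frac{F'(\omega_0)^2}{4p}.\tag{32}$$

Now regard $r$ at $z=1$ as a series in $g$. For real $g$ slightly below $g_c$, the critical points of $X$ remain real and simple. The construction (23)–(26) thus still gives a fixed point (24), with $\partial_r\Psi=1-x_+'(\eta_2)/\Omega'(\eta_2)$.

At $\eta_2$ we have $x_-'=-x_+'$, so (6) gives $x_+'\dot X<0$. By (11), $\partial_tX$ there tends to $X''(1)/(2t_c)<0$, so $\dot X\to-\infty$ as $g\uparrow g_c$. Hence $x_+'(\eta_2)>0$, and (24) is again the least fixed point. Therefore $r(g)$ is algebraic and is analytic in $t$ near $t_c$, where
$$\partial_tr=-\frac{X''(1)}{6h_c\omega_*t_c}=\frac{\Omega'(1)^2}{t_c}.$$

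Near any other point of $|g|=g_c$, the derivative $dr/dg=\partial_g\Psi/(1-\partial_r\Psi)$ is bounded within the disc. Indeed, positivity gives $|\partial_r\Psi|<1$ there, and (19) with (23) bounds $\partial_g\Psi$. Any singularity at such a point has exponent greater than one and is negligible. Thus
$$[g^n]r\sim\Omega'(1)^2\,n\epsilon_n.$$
The product rule, (32), $Z_n\sim4\epsilon_n$ and (29) now give
$$\frac{\langle|C|\rangle}{n}\to\frac1{16}\,g_+^2F'(\omega_*)^2\,\Omega'(1)^2=P_\infty^2,$$
which proves (iv).

## 7 Conclusions

The Kertész line on planar $\Phi^4$ graphs is the algebraic curve (2), and (3) is its order parameter. The exponents $1/2$ and $1/7$ along it agree with those of independent percolation on random triangulations [13]. Droplets opposing the field decay at the exponential rate $y$ below the line and strictly faster above it.

The enlarged disc of convergence that motivated the series test does not occur, however. The obstruction is the Yang–Lee edge found by Staudacher [23]. Solving (1) for $B=\cosh H$ gives
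$$B+1=\frac{(1+t)^4[1-u(1-t)^4]}{4t(1+t^2)},\qquad
\frac{dB}{dt}=-\frac{(1-t^2)^3[1-u(1+10t^2+5t^4)]}{4t^2(1+t^2)^2}.$$
For $u>1/16$, $B(t)$ decreases on $(0,1)$ until it reaches a non-degenerate minimum, whose value lies in $(-1,1)$.

Continue $t_c$ along $0<y\le1$ and then along $|y|=1$. At this minimum it has a square-root branch point. Because $dG(t_c)/dB=-2t_c^2/(1-t_c^2)^2$, the free energy $-\log g_c$ is singular there too. Its high-field series thus has radius of convergence at most one for every $u>u_c$, on either side of $u_p$. Padé estimates larger than one cannot be measuring that radius.

We have treated only the annealed $\Phi^4$ ensemble. The recursion (14) and the cycle lemma extend to other vertex degrees, but the contour bound (23) would have to be replaced. It would be interesting to carry this out for $\Phi^3$ graphs.
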